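\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\D}{\mathcal D}
\newcommand{\W}{\mathcal W}
\newcommand{\Y}{\mathcal Y}
\newcommand{\N}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}

\title{Diffusion and guiding center limit of the Boltzmann--Poisson system in a strong magnetic field}
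\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The linear Boltzmann equation with a strong magnetic field is studied when the electric field is self-consistent. The scaled mean free path $\ep$ and the ratio $\eta^2$ of the gyroperiod to the collision time tend to zero with no relation between them. For a class of anisotropic Poisson couplings and Sobolev data with densities of any size, we prove strong convergence, at the rate $\ep+\eta$, to a nonlinear equation combining parallel diffusion and guiding center drift. The result holds as long as the limit is smooth. When the Debye length is much shorter than the mean free path, the coupling loses a derivative along the field lines. We recover it for data within a fixed distance of a local Maxwellian, and we show that uniform Sobolev bounds fail in this regime for general data.
\end{abstract}

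\section{Introduction}

A magnetized plasma transports charge in two different ways. Along the field lines, particles move freely between collisions and their density diffuses. Across the field lines they are confined to small circles, whose centers drift with velocity $E\times B/|B|^2$. The electric field is created in part by the particles themselves, so that both motions are nonlinear.

Ben Abdallah and El Hajj \cite{BE} found a scaling of the linear Boltzmann equation in which the two motions occur on the same time scale. It has two parameters, the scaled mean free path $\ep$ and the ratio $\eta^2$ of the gyroperiod to the collision time. For a \emph{prescribed} electric field, their Theorem 2.2 gives weak convergence, without a rate, as $\ep$ and $\eta$ tend to zero independently. They leave the coupling with the scaled Poisson equation as an open problem. This coupling is the subject of the present paper.

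Neighbouring limits have been studied extensively. Without a magnetic field, the diffusion limit is treated in \cite{Po} for a given potential and in \cite{MT} for the Boltzmann--Poisson system. Without collisions, we refer to \cite{FS,GS,FR} for the strong field limit. For Fokker--Planck collisions, Herda \cite{He} considers a gyroperiod comparable to the collision time. Herda and Rodrigues \cite{HR} let the magnetic field dominate and prove convergence when the potential is given. Bostan and Vu \cite{BV2,BV3} include the self-consistent field by a relative entropy method; in their three dimensional scaling the parallel dynamics reduces to a Boltzmann--Gibbs constraint. Choi and Jung \cite{CJ} obtain rates for the diffusion limit and for the strong field limit, taken separately. Anisotropic Poisson equations like ours appear in the collisionless works of Han-Kwan \cite{HK1,HK2}, the second of which exhibits an obstruction in Sobolev spaces. We know of no earlier result for the scaling of \cite{BE} with a self-consistent field.

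We shall prove uniform Sobolev bounds and strong convergence with error $O(\ep+\eta)$, with no restriction on $\ep/\eta$. The main difficulty is that the scaled Poisson operator $-\Delta_\perp-\eta^2\pa_z^2$ gives no uniform regularity in the parallel variable $z$. The parallel force is then as singular as $\pa_z\rho$. Collisions compensate for this only up to a frequency determined by $\ep$, while the loss persists up to the frequency $1/\eta$. At high frequencies we use instead a gain of half a derivative for velocity averages, together with the Penrose stability of the Maxwellian.

Several ideas come from earlier work. Han-Kwan and Rousset \cite{HKR} used Penrose stability to overcome a loss of derivative in the quasineutral limit. Our proof of the gain adapts the commutator method for averaging lemmas \cite{JLT,AL}. The energy estimates follow the micro--macro scheme of \cite{Guo}, with a time dependent velocity weight in the spirit of \cite{DYZ}. The diffusion coefficient and its correctors are those of \cite{BE}.

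The paper is organized as follows. Section 2 contains the scaling and the results. In Section 3 the equation is written in a frame moving with the drift. Section 4 gives the energy estimates, up to one term which is controlled in Section 5. The main results are proved in Section 6, and Section 7 lists what remains open.

\section{Setting of the problem and main results}

The position is $x=(x_\perp,z)\in\TT^3=(\RR/2\pi\mathbb Z)^3$ and the velocity is $v=(v_\perp,v_z)\in\RR^3$. We set $\I(w_1,w_2)=(w_2,-w_1)$ and $\G=\I v_\perp\cdot\na_{v_\perp}$. For $0<\ep,\eta\le1$ we consider
\begin{equation}\label{B}
\left\{\begin{aligned}
&\pa_tf+\frac{v_z\pa_zf+E_z\pa_{v_z}f}{\ep}
+\frac{v_\perp\cdot\na_\perp f+E_\perp\cdot\na_{v_\perp}f}{\ep\eta}
+\frac{\G f}{\ep^2\eta^2}=\frac{Qf}{\ep^2},\\
&E=-\na(V_e+K_\eta\rho_f),\qquad \rho_f=\int f\,dv,\qquad f|_{t=0}=f_0 .
\end{aligned}\right.
\end{equation}
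Here $V_e$ is an external potential, $K_\eta$ is the solution operator of a Poisson equation, and
\[
Qf(v)=\int\sigma(v,v')\,[\M(v)f(v')-\M(v')f(v)]\,dv',\qquad \M(v)=(2\pi)^{-3/2}e^{-|v|^2/2}.
\]
The equation of \cite{BE} corresponds to $K_\eta=0$.

\subsection{Scaling}

In \cite{BE} the perpendicular length unit is $\eta$ times the parallel one. If the Debye length is equal to the parallel unit, the self-consistent potential $\Phi=K_\eta\rho$ solves
\begin{equation}\tag{P1}
-(\eta^{-2}\Delta_\perp+\pa_z^2)\Phi=\rho-\rho_{\rm av},
\end{equation}
where $\rho_{\rm av}$ is the mean of $\rho$ over $\TT^3$. In the limit, this potential depends only on $z$.

A self-consistent drift appears when the Debye length is equal to the perpendicular unit. In that case $\ep/\eta$ is the ratio of the mean free path to the Debye length, and we consider the two models
\begin{align}
\Phi-(\Delta_\perp+\eta^2\pa_z^2)\Phi&=\rho,\tag{P2}\\
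-(\Delta_\perp+\eta^2\pa_z^2)\Phi&=\rho-\overline\rho,\qquad\overline\Phi=0.\tag{P3}
\end{align}
The bar denotes the mean in $x_\perp$. Model (P2) describes screening by a second species with a linearized Boltzmann response, as in \cite{HK1}. In (P3) each cross section is neutralized. Any fixed positive multiple of these operators $K_\eta$ is also allowed.

\subsection{Notations}

We fix an integer $s\ge12$, which we have not tried to optimize.

\begin{assumption}\label{A1}
The cross section is symmetric, belongs to $W^{s+1,\infty}(\RR^6)$, and satisfies $0<\alpha_1\le\sigma\le\alpha_2$. The potential $V_e(t,x)$ is smooth.
\end{assumption}

\begin{assumption}\label{A2}
For $\eta\in[0,1]$, $K_\eta$ is a Fourier multiplier with an even symbol, and for some $\kappa>0$,
\[
0\le\widehat K_\eta(k)\le\frac{\kappa}{1+|k_\perp|^2+\eta^2k_z^2},\qquad
|\widehat K_\eta(k)-\widehat K_0(k)|\le\kappa\eta\jp{k}.
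\]
\end{assumption}

Here $\jp k=(1+|k|^2)^{1/2}$. Assumption \ref{A2} holds for $K_\eta=0$ and for (P1), (P2), (P3). With $\na_\eta=(\na_\perp,\eta\pa_z)$, it implies that $K_\eta$, $\na_\eta K_\eta$ and $\na_\eta^2K_\eta$ are uniformly bounded on every $H^r(\TT^3)$.

We denote by $H^r_A$ the Sobolev space on $\TT^3\times\RR^3$ for the measure $e^{A\jp v}dx\,dv$. Initial data are measured by
\[
\|f_0\|_{\mathcal H^s}^2=\sum_{l+i+j\le s}\int\jp v^{2l}|\na_v^i\na_x^jf_0|^2\,\frac{dx\,dv}{\M}.
\]
For fixed $\ep$ and $\eta$, the operator $\na K_\eta$ is bounded on $H^s$ and $Q$ is bounded on $H^s_A$. The usual iteration therefore gives, for $f_0\in\mathcal H^s$, a unique maximal solution, which lies in $C([0,T^*);H^s_A)$ for every $A>0$. It can be continued as long as $\|\rho_f\|_{H^s}$ is bounded, since \eqref{B} is then a linear equation with a field bounded in $H^s$. This regularity justifies the energy identities below, by mollification.

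Let $Q^*\varphi=Q(\varphi\M)/\M$, and let $\mathcal A$ be the average over rotations about the $z$ axis. By \cite[Section 4]{BE}, there is a unique cylindrically symmetric $\chi\in L^2(\M dv)$ such that
\[
\mathcal AQ^*\chi=-v_z,\qquad\int\chi\M\,dv=0,\qquad\text{and then}\qquad D_z:=\int v_z\chi\M\,dv>0 .
\]
Since $Q^*\chi+v_z$ has zero cylindrical average, integration in the angle gives a function $\chi_1$ with
\begin{equation}\label{chi}
Q^*\chi+\G\chi_1=-v_z .
\end{equation}
The integral equation for $\chi$ shows that $\chi$, $\chi_1$ and their gradients grow at most polynomially. The limit equation is
\begin{equation}\label{L}
\pa_t\rho+\dv_\perp(\rho\,\I E_\perp)+\pa_zJ_z=0,\qquad
J_z=-D_z(\pa_z\rho-E_z\rho),\qquad E=-\na(V_e+K_0\rho).
\end{equation}
Note that $\I E_\perp$ is the drift $E\times e_z$. For (P3), this is a family of two dimensional Euler equations coupled by a nonlocal quasilinear diffusion in $z$.

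\subsection{Main results}

\begin{theorem}\label{main}
Let Assumptions \ref{A1} and \ref{A2} hold, and let $T>0$, $B\ge1$. Let $\rho^0\in L^\infty(0,T;H^s)\cap C([0,T]\times\TT^3)$ be a positive solution of \eqref{L}. There are positive constants $\ep_*,\theta_*,\gamma_0,C$ with the following property. Let $\ep,\eta\in(0,\ep_*]$, and let
\[
\|f_0\|_{\mathcal H^s}\le B,\qquad\|\rho_{f_0}-\rho^0(0)\|_{L^2}\le B(\ep+\eta),\qquad
\theta_0:=\|f_0-\rho_{f_0}\M\|_{\mathcal H^s}.
\]
Assume that at least one of the following conditions holds:
\[
{\rm(a)}\quad\theta_0\le\theta_*,\qquad\qquad{\rm(b)}\quad\ep\,\sup_k|k_z|\widehat K_\eta(k)\le B .
\]
Then the solution of \eqref{B} exists on $[0,T]$, it satisfies $\|f(t)\|_{H^s_1}\le C$, and
\begin{align}
\|\rho_f(t)-\rho^0(t)\|_{L^2}&\le C(\ep+\eta),\label{rate1}\\
\|f(t)-\rho^0(t)\M\|_{H^0_1}&\le C\big(\ep+\eta+\theta_0e^{-\gamma_0t/\ep^2}\big).\label{rate2}
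\end{align}
Moreover, as $\ep,\eta\to0$, the current $\ep^{-1}\int v_zf\,dv$ converges in the sense of distributions to the current $J_z$ of $\rho^0$.
\end{theorem}

\begin{remark}{\rm
Condition (a) involves neither $\ep$ nor $\eta$, and it does not restrict the size of the density. Condition (b) does not restrict the data. It always holds for $K_\eta=0$ and for (P1), and it holds for (P2) and (P3) when $\ep\le B\eta$.

The last assertion shows that the error in \eqref{rate2}, integrated in time, is at least a constant times $\ep$ whenever $J_z\not\equiv0$. The rate is thus optimal for $\eta\lesssim\ep$. We do not prove a lower bound of order $\eta$, but a drift of that size is present in the expansion of \cite[Proposition 2.1]{BE}.}
\end{remark}

\begin{proposition}\label{limit}
For every positive datum in $H^s$, equation \eqref{L} has a unique local solution in the class of Theorem \ref{main}. It is global for $K_\eta=0$ and for {\rm(P1)}.
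\end{proposition}

Hence, for (P1), Theorem \ref{main} applies to all data in $\mathcal H^s$ with positive density, to all times, and to all relative sizes of $\ep$ and $\eta$. In the linear case, the weak convergence of \cite{BE} becomes strong for data of the same regularity as there.

\begin{corollary}\label{linear}
Let $K_\eta=0$ and $f_0\in L^2(dx\,dv/\M)$, and let $\rho^0$ solve \eqref{L} with datum $\rho_{f_0}$. As $\ep,\eta\to0$, we have $f\to\rho^0\M$ in $C([t_0,T];H^0_1)$ for all $0<t_0<T$.
\end{corollary}

The second theorem shows that the uniform bound in Theorem \ref{main} is false if both (a) and (b) are dropped, however slowly $\ep/\eta$ tends to infinity.

\begin{theorem}\label{unstable}
Take $V_e=0$ and the coupling {\rm(P3)}. Let $\ep,\eta\to0$ along a sequence with $1/\eta\in\mathbb N$ and $\eta/\ep\to0$. There are positive data, bounded in $\mathcal H^s$, with $\|\rho_{f_0}-1\|_{L^2}=O(\eta^s)$, such that
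\[
\sup_{t<\min(T^*,\ep^2)}\|\rho_f(t)\|_{H^s}\longrightarrow\infty .
\]
\end{theorem}

\section{Analysis of the equation in the drifting frame}

\subsection{Change of variables}

Write $K=K_\eta$, $\delta=\ep\eta$ and $u=\I E_\perp$. We use the velocity $c=v-\delta(u,0)$, and we keep the letter $f$ for the unknown. The singular perpendicular force disappears, and \eqref{B} becomes
\begin{equation}\label{D}
\D f=\frac{Q_uf}{\ep^2},\qquad
\D=\pa_t+\mathcal T_0+\frac{c_z\pa_z+E_z\pa_{c_z}}\ep+u\cdot\na_\perp+F\cdot\na_{c_\perp},
\end{equation}
where
\[
\mathcal T_0=\delta^{-1}c_\perp\cdot\na_\perp+\delta^{-2}\G,\qquad
F=-\delta(\pa_tu+u\cdot\na_\perp u)-c\cdot\na_\eta u=:F^0+F^1c .
\]
From now on $\G$, $Q$ and $\M$ refer to the variable $c$. The operator $Q_u$ is obtained from $Q$ by shifting the arguments of $\sigma$ and $\M$ by $\delta(u,0)$. The vector field $\D$ is divergence free.

The guiding center $X=(x_\perp+\delta\I c_\perp,z)$ is annihilated by $\mathcal T_0$. We set
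\[
Sw(x,c)=w(x_\perp-\delta\I c_\perp,z,c),\qquad Y=S^{-1}\na_cS=(\na_{c_\perp}+\delta\I\na_\perp,\ \pa_{c_z}).
\]
Thus $Y$ annihilates functions of $X$. The commutator $[Y,\mathcal T_0]$ is $\delta^{-2}$ times a constant antisymmetric matrix applied to $Y$. With $U=u+\delta\I F$, we have
\begin{gather}
S\D w=\Big(\pa_t+\frac{c_z\pa_z}\ep+\frac{\G}{\delta^2}\Big)Sw+\frac{\pa_{c_z}S(E_zw)}\ep+\dv_\perp S(Uw)+\dv_{c_\perp}S(Fw),\label{SD}\\
(S-1)w=-\delta\dv_\perp\int_0^1\I c_\perp\,w(x_\perp-\tau\delta\I c_\perp,z,c)\,d\tau.\label{S1}
\end{gather}
We decompose the solution as
\[
f=n(X)\M+g,\qquad n=\int Sf\,dc,\qquad\text{so that}\qquad\int Sg\,dc=0 .
\]
By \eqref{SD}, the density of guiding centers satisfies
\begin{equation}\label{n}
\pa_tn+\frac1\ep\pa_z\int c_zSf\,dc+\dv_\perp\int S(Uf)\,dc=\frac1{\ep^2}\int(S-1)Q_uf\,dc .
\end{equation}

\subsection{Weights and norms}

The new force $F$ grows linearly in $c$. To absorb this growth, we add a small exponential tail to the Maxwellian. For $t\in[0,T]$, let
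\[
\ell=|\log\ep|,\quad a(t)=\ell^{(1-t/T)/2},\quad L=\frac{\log\ell}{2T},\quad
\mu=\ep^4e^{-a(t)\jp c},\quad m=\M+\mu .
\]
Then $1\le a\le\sqrt\ell$ and $\pa_t\mu=La\jp c\mu$, and $L\to\infty$ as $\ep\to0$. We have $\M\le Ce^{-|c|^2/8}\mu$ for $|c|\ge8\sqrt\ell$, and $\mu\le C\ep^{7/2}\M$ for $\jp c\le\sqrt\ell$. It follows that
\begin{equation}\label{w}
\jp c^j\M\le C_j\ell^{j/2}m,\quad|\na_c^j\mu|+|\na_c^jm|\le C_j\jp c^jm,\quad
\int\jp c^j\mu\,dc\le C_j\ep^4,\quad m\le Ce^{-\jp c}.
\end{equation}
Also $\M(c+\delta(u,0))\le Cm(c)$ when $u$ is bounded. For functions of $(x,c)$, we define
\[
\|w\|^2=\int\frac{|w|^2}m\,dx\,dc,\qquad[w]^2=La\int\jp c\frac\mu m\,\frac{|w|^2}m\,dx\,dc,\qquad w^\circ=w-\rho_w\M .
\]
For functions of $x$ alone, $\|\cdot\|$ is the $L^2$ norm. Let $Z$ run over the tensors $\jp c^lY^i\na_x^j$ with $l+i+j\le r$, and set
\[
\|w\|_r^2=\sum_Z\|Zw\|^2,\qquad[w]_r^2=\|w\|_r^2+\sum_Z[Zw]^2,\qquad
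|w|_r^2=\sum_{Z:\ j<r}\beta^{l+i}\|Zw\|^2 .
\]
The constant $\beta\in(0,1)$ will depend only on $\sigma$ and $s$. Replacing $Y$ by $\na_c$ in $\|\cdot\|_r$ gives an equivalent norm. By \eqref{S1} and the bounds above, the data of Theorem \ref{main} satisfy
\begin{equation}\label{data}
\|f(0)\|_s\le C_B,\qquad\|g(0)\|_{s-1}\le C_B(\theta_0+\delta).
\end{equation}

Until the last step of Section 6.1, we assume that on an interval $[0,t_*]\subset[0,T]$,
\begin{equation}\label{H}
\|f\|_{s-2}\le R,\qquad R^{-1}\le n\le R .
\end{equation}
Constants $C,\gamma>0$ may depend on $R,B,T,s,\sigma,\kappa,V_e$, but not on $\ep,\eta,t_*$. We always take $\ep$ small in terms of these constants. Note that \eqref{H} gives $\|f\|_r\ge\gamma$.

Products are estimated as follows. Count a power of $\jp c$ as a derivative. In every product below, the orders of the two factors add up to at most $s+1$, so one of them is at most $(s+1)/2$. Since $(s+1)/2+3\le s-2$, that factor is bounded in $L^\infty_x$ by \eqref{H}. This remains true if it is a derivative of $E_z$, or if it carries one more power of $\jp c$.

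\begin{lemma}\label{fields}
For $1\le r\le s$,
\begin{gather*}
\|(E_z,\na_\perp E_z)\|_{H^{r-1}}+\|(u,F^0,F^1,n)\|_{H^r}+\|g\|_r+\ep\|\pa_tn\|_{H^{r-1}}\le C\|f\|_r,\\
\|(Q_u-Q)f\|_r\le C\delta\|f\|_r .
\end{gather*}
If $r<s$, then also $\|\pa_tn\|_{H^{r-1}}\le C(\ep^{-1}\|g\|_r+\|f\|_{r+1})$.
\end{lemma}

\begin{proof}
In the original variables, $\delta\pa_t\rho_f=-\na_\eta\cdot\int vf\,dv$. The bounds on the fields, including $\delta\pa_tu$, therefore follow from the boundedness of $\na_\eta^2K$. Those on $n$ and $g$ follow from their definitions. The bound on $Q_u-Q$ follows from Taylor's formula and the product rule. For $\pa_tn$ we use \eqref{n}, \eqref{S1} and $\delta/\ep^2\le1/\ep$. For the last assertion we use in addition $\int c_zSf\,dc=\int c_zSg\,dc$ and
\begin{equation}\label{Qf}
Q_uf=Qg+Q\big((n(X)-n(x))\M\big)+(Q_u-Q)f,
\end{equation}
which gives $\|Q_uf\|_r\le C(\|g\|_r+\delta\|f\|_{r+1})$.
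\end{proof}

We write $O_r$ for any function with norm at most $C\|f\|_r$. We write $\W_r$ for any function $\jp cw'$ with $w'=O_r$ and $[w']\le C[f]_r$. Splitting $1=\M/m+\mu/m$ and using \eqref{w}, we obtain
\begin{equation}\label{Wpair}
\int\frac{|\W_r||w|}m\le C\|f\|_r\big(\|w\|+\ell\|w^\circ\|\big)+\frac CL[f]_r[w].
\end{equation}
Since $|F|\le C\jp c$ and $L$ is large, we also have
\begin{equation}\label{Dm}
\frac{\D m}m=\vartheta\,La\jp c\frac\mu m+O(\ell/\ep),\qquad\tfrac12\le\vartheta\le\tfrac32 .
\end{equation}

\subsection{The collision operator}

At the highest order we shall use the weight $m_n=n(X)\M+\mu$. It is comparable to $m$ and even in $c_z$. The identity $\M/m_n=(1-\mu/m_n)/n(X)$ gives
\begin{equation}\label{near}
\int\Big|\frac\M{m_n}-\frac1{n(x)}\Big|^2m\,dc\le C\ep^2 .
\end{equation}

\begin{lemma}\label{coer}
We have $\int wQw/m_n\le-\gamma\|w^\circ\|^2+C\ep^2\|w\|^2$. The same inequality holds with $m$ in place of $m_n$, with constants independent of $R$.
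\end{lemma}

\begin{proof}
Let $Q'$ be the collision operator with cross section $\sigma-\alpha_1\ge0$, so that $Qw=-\alpha_1w^\circ+Q'w^\circ$. For any function $\psi(c)$, the symmetry of $\sigma$ gives
\[
\int\psi\,Q'(\psi m_n)\,dc=-\frac12\iint(\sigma-\alpha_1)\M(c)m_n(c')(\psi(c)-\psi(c'))^2+\frac12\int\psi^2Q'm_n\,dc .
\]
Moreover, $Q'm_n=Q'(m_n-n(x)\M)\le C(\delta\jp c+\ep^4)\M\le C\ep\sqrt\ell\,m_n$. Taking $\psi=w^\circ/m_n$, we obtain $\int w^\circ Qw/m_n\le-\frac{\alpha_1}2\int|w^\circ|^2/m_n$. As $\int Qw\,dc=0$, the remaining term $\int\rho_w\M Qw/m_n$ is at most $C\ep\|w\|\|w^\circ\|$ by \eqref{near}. The weight $m$ is the case $n\equiv1$.
\end{proof}

\section{Energy estimates}

\subsection{The microscopic part}

\begin{lemma}\label{micro}
There are $\beta,\gamma_0>0$, depending only on $\sigma$ and $s$, such that
\begin{gather}
\frac d{dt}|g|_s^2+\gamma\sum_{Z:\ j<s}[Zg]^2\le C\|f\|_s^2+\frac CL[f]_s^2,\label{gtop}\\
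|g(t)|_r\le e^{-\gamma_0t/\ep^2}|g(0)|_r+C\ep\sup_{[0,t]}\|f\|_{r+1},\qquad1\le r<s.\label{glow}
\end{gather}
\end{lemma}

\begin{proof}
We have $\D g=\ep^{-2}Q_uf-\D(n(X)\M)$, where
\begin{equation}\label{DnM}
\D(n(X)\M)=\Big(\pa_tn+\frac{c_z}\ep(\pa_zn-E_zn)+U\cdot\na_\perp n-n\,F\cdot c_\perp\Big)\M
\end{equation}
and $n$ and its derivatives are evaluated at $X$. Apply $Z=\jp c^lY^i\na_x^j$, with $l+i+j\le r$ and $j<r$. Since $Y$ annihilates functions of $X$, at most $r$ derivatives fall on $n$ and at most $r-1$ on $\pa_tn$. The same count applies to the second term of \eqref{Qf}, which carries a factor $\delta$. If $r$ derivatives fall on $E_z$, one of them comes from $Y$ and is perpendicular. Lemma \ref{fields} therefore gives
\[
\D Zg=\ep^{-2}ZQg+\delta^{-2}\Omega_ZZg+\ep^{-1}O_r+\W_r,
\]
with $\Omega_Z$ constant and antisymmetric. The term $\W_r$ comes from the commutator of $Z$ with $F\cdot\na_{c_\perp}$, when $F$ is the factor estimated in $L^\infty_x$. For $r<s$ it is also $O_{r+1}$.

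We multiply by $Zg/m$ and integrate. The term $\Omega_Z$ drops out. By \eqref{Dm}, the weight gives $\frac14[Zg]^2$ on the left, at the cost of $C\ell\ep^{-1}\|Zg\|^2$.

If $l=i=0$, then $\|\rho_{Zg}\|\le C\delta\|f\|_r$, by \eqref{S1} and $\int Sg\,dc=0$. Lemma \ref{coer} then gives
\[
\int\frac{Zg\cdot ZQg}m\le-\gamma_1\|Zg\|^2+C\ep^2\|f\|_r^2,
\]
with $\gamma_1$ depending only on $\sigma$. If $l+i\ge1$, write $Q=Q^+-\nu$, where $\nu(c)=\int\sigma\M(c')\,dc'\ge\alpha_1$. The operators $\jp c^l\na_c^iQ^+$ are bounded for $\|\cdot\|$, and $Y-\na_c$ is $\delta$ times a derivative in $x$. Hence
\[
\int\frac{Zg\cdot ZQg}m\le-\frac{\alpha_1}2\|Zg\|^2+C_\sigma\sum_{Z'}\|Z'g\|^2+C\delta^2\|f\|_r^2,
\]
where $Z'$ has the same $j$ as $Z$ and a smaller $l+i$.

After summation with the coefficients $\beta^{l+i}$, for $\beta$ small, collisions dissipate a fixed multiple of $\ep^{-2}|g|_r^2$. This absorbs the terms $C\ell\ep^{-1}|g|_r^2$ and $C\ep^{-1}\|f\|_r|g|_r$, up to $C\|f\|_r^2$. For $r=s$ we conclude with \eqref{Wpair}. For $r<s$ we obtain $\frac d{dt}|g|_r^2+2\gamma_0\ep^{-2}|g|_r^2\le C\|f\|_{r+1}^2$, which gives \eqref{glow}.
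\end{proof}

Set $\theta(t)=\ep+\theta_0e^{-\gamma_0t/\ep^2}$. Taking $r=s-3$ in \eqref{glow}, and using \eqref{data}, \eqref{H} and Lemma \ref{fields}, we find
\begin{equation}\label{theta}
\|g\|_{s-4}\le C\theta,\qquad\|\pa_tn\|_{H^{s-5}}\le C\frac\theta\ep,\qquad\int_0^T\frac{\theta^2}{\ep^2}\,dt\le C .
\end{equation}

\subsection{The highest derivatives}

For $|\alpha|=s$, let $h=\pa_x^\alpha f$, $\phi=K\rho_h$ and $n_h=\pa_x^\alpha n$. Differentiating \eqref{D}, we obtain
\begin{equation}\label{h}
\D h=\frac{Qh}{\ep^2}+\frac{\pa_z\phi\,\pa_{c_z}f}\ep+\frac\Xi\ep+\W_s+O_s,\qquad\Xi=O_s,\qquad\int\Xi\,dc=0 .
\end{equation}
The function $\Xi$ consists of $\ep^{-1}\pa^\alpha(Q_u-Q)f$ and of the remaining terms of $-[\pa^\alpha,E_z]\pa_{c_z}f$, which are derivatives in $c_z$. Define
\begin{gather*}
\mathcal E_\alpha=\int\frac{h^2}{m_n}\,dx\,dc+\int n_hKn_h\,dx,\\
\Gamma=\frac{\pa_{c_z}g+c_z\mu}{m_n},\qquad
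\cL_\alpha(\psi)=\frac1\ep\int\pa_z\psi(x)\,h\,\Gamma\,dx\,dc .
\end{gather*}

\begin{lemma}\label{top}
We have
\begin{equation}\label{Etop}
\frac d{dt}\mathcal E_\alpha+\frac\gamma{\ep^2}\|h^\circ\|^2+\gamma[h]^2\le C\frac{\theta^2}{\ep^2}\|f\|_s^2+\frac CL[f]_s^2+2\cL_\alpha(\phi).
\end{equation}
Moreover, if $\ep\|\pa_z\psi\|\le C\|f\|_s$, then
\begin{equation}\label{easy}
2|\cL_\alpha(\psi)|\le\frac\gamma{2\ep^2}\|h^\circ\|^2+C\frac{\theta^2}{\ep^2}\|f\|_s^2 .
\end{equation}
\end{lemma}

\begin{proof}
We start from $\frac d{dt}\int h^2/m_n=2\int h\D h/m_n-\int h^2\D m_n/m_n^2$. By \eqref{DnM} and \eqref{theta},
\[
\D m_n\ge\tfrac12La\jp c\mu-C(\theta/\ep+\jp c^2)\M+P/\ep,
\]
where $P$ is odd in $c_z$ and $|P|\le C\min(\jp c,\sqrt\ell)\,m$. Insert $h=\rho_h\M+h^\circ$. The term $P\rho_h^2\M^2/m_n^2$ has zero integral by parity. The weight thus contributes at most
\[
-\gamma[h]^2+C\frac\theta\ep\|h\|^2+\frac C\ep\|h\|\|h^\circ\|+\frac{C\ell}\ep\|h^\circ\|^2 .
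\]
The collision term is handled by Lemma \ref{coer} and the term $\W_s$ by \eqref{Wpair}. Since $\int\Xi\,dc=0$, \eqref{near} gives
\[
\frac1\ep\Big|\int\frac{\Xi h}{m_n}\Big|\le C\|f\|_s\Big(\frac{\|h^\circ\|}\ep+\|h\|\Big).
\]
As $\pa_{c_z}f/m_n=\Gamma-c_z$, the force term in $\int h\D h/m_n$ equals
\begin{equation}\label{force}
\cL_\alpha(\phi)-\frac1\ep\int\pa_z\phi\,c_zh\,dx\,dc .
\end{equation}

The electric energy cancels the last integral. Indeed, \eqref{n} and \eqref{S1} give
\[
\pa_tn_h=-\frac1\ep\pa_z\int c_zSh\,dc+\dv_\perp\mathcal J,\qquad\|\mathcal J\|\le C\Big(\|f\|_s+\frac{\|h^\circ\|}\ep\Big).
\]
We multiply by $Kn_h$ and recall that $\na_\perp K$ is bounded. By \eqref{S1}, replacing $S$ by $1$, in the first term or in $n_h$, produces the bounded operator $\eta\pa_z\na_\perp K$. Hence
\[
\frac12\frac d{dt}\int n_hKn_h\,dx=\frac1\ep\int\pa_z\phi\,c_zh\,dx\,dc+O\Big(\|f\|_s^2+\|f\|_s\frac{\|h^\circ\|}\ep\Big).
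\]
Adding this to \eqref{force} and applying Young's inequality proves \eqref{Etop}.

By \eqref{theta}, $\sup_x\|\sqrt m\,\Gamma\|_{L^2_c}\le C\theta$. Since $n(X)$ does not depend on $c_z$, parity gives
\[
\int\M\Gamma\,dc=-\int\frac{\mu\,\pa_{c_z}g}{n(X)m_n}\,dc=O(\ep^2).
\]
Therefore $\|\int h\Gamma\,dc\|\le C(\theta\|h^\circ\|+\ep^2\|h\|)$, and \eqref{easy} follows.
\end{proof}

Estimate \eqref{easy} applies to $\psi=\phi$ under condition (b). It also applies whenever $\pa^\alpha$ contains a perpendicular derivative, because $\na_\perp K$ is bounded. The only case left is $h=\pa_z^sf$ under condition (a).

\section{Smoothing along the magnetic field}

In this section $h=\pa_z^sf$, and $k$ stands for $k_z$. We set
\[
\cS=[f]_s+\frac{\|h^\circ\|}\ep,\qquad\N(t)^2=\sup_{[0,t]}\|f\|_s^2+\int_0^t\cS^2\,dt',\qquad\N=\N(t_*).
\]
Let $\xi:\RR\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Define Fourier multipliers in $z$ by
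\[
p=\frac{\xi(\ep k)}{\jp{\eta k}},\qquad\lambda=\max(k/\ep,\ep^{-2})^{1/2},\qquad q=\lambda p .
\]
Split $\phi=\phi^{\rm lo}+\phi^{\rm hi}$, where $\phi^{\rm hi}=2\re\big(\xi(\ep k)^2\phi\big)$. The function $\phi^{\rm lo}$ has frequencies $|k|\le2/\ep$, so \eqref{easy} applies to it.

\begin{proposition}\label{smooth}
If $\ep+\theta_0$ is small enough, then $\int_0^{t_*}|\cL_\alpha(\phi^{\rm hi})|\,dt\le C(\ep+\theta_0)\N^2$.
\end{proposition}

We shall use the following properties of the symbols:
\[
p\le\ep q,\qquad q^2=kp^2/\ep,\qquad q\le|k|,\qquad\eta|k|p\le1,\qquad|kp'|+|\lambda'|+|q'|\le C .
\]
Also $q$ is bounded for fixed $\ep,\eta$, so all the quantities below are finite. For a coefficient $A$, the commutators
\begin{equation}\label{comm}
[\lambda,A],\qquad[q,A],\qquad[p,A]\pa_z\qquad\text{have norm at most }C\|A\|_{W^{3,\infty}_x}\text{ on }L^2_x .
\end{equation}
To see this, expand $A=\sum A_je^{ijz}$, where $|A_j|\le C\jp j^{-3}\|A\|_{W^{3,\infty}}$. The three commutators with $e^{ijz}$ have norm at most $C|j|$. The same proof applies when $A$ takes values in a weighted space $L^2_c$.

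Let $W=m^{-1/2}ph$, and let $\widehat W$ be its Fourier transform in $c_z$, with dual variable $\zeta$. For a parameter $\Lambda\ge2$, set
\[
\Y^2=\int\jp{\zeta-\Lambda}^{-4}|\lambda\widehat W|^2\,dx\,dc_\perp d\zeta ,
\]
with the Fourier transform normalized to be unitary. Constants depending on $\Lambda$ are denoted by $C_\Lambda$, and $\|\cdot\|_2$ is the unweighted norm of $L^2_{x,c}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{mom}
\Big\|\int A\,\lambda W\,dc\Big\|\le C_\Lambda\,\Y\,\sup_x\|\jp{\pa_{c_z}}^2A\|_{L^2_c}.
\end{equation}
Taking $A=\sqrt m$, we obtain
\begin{equation}\label{Wsmall}
\|q\rho_h\|\le C_\Lambda\Y,\qquad\|W\|_2\le\|h^\circ\|+\|p\rho_h\|\le C_\Lambda\ep(\cS+\Y).
\end{equation}

We prove two inequalities between $\Y$ and $q\phi$. The first contains the small factor $1/\Lambda$, because free transport moves information towards decreasing $\zeta$, while the force acts mostly at bounded $\zeta$.

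\subsection{The transport estimate}

\begin{lemma}\label{step1}
For $\ep$ small in terms of $\Lambda$, we have $\|\Y\|_{L^2_t}\le C_\Lambda\N+C\Lambda^{-1}\|q\phi\|_{L^2_{t,x}}$.
\end{lemma}

\begin{proof}
Let $\D'$ be $\D$ without the part $-\eta c_z\pa_zu\cdot\na_{c_\perp}$ of $F\cdot\na_{c_\perp}$. We apply $p$ to \eqref{h}. Every first derivative of $h$ is $\pa_z$ of a derivative of $f$ of order $s$. Therefore \eqref{comm} bounds the commutator of $p$ with $\D'$, and the inequality $\eta|k|p\le1$ bounds $p(\D-\D')h$. Together they give $\ep^{-1}O_s+\W_s$. Also $[p,\pa_{c_z}f]\pa_z\phi=O_s$. We split $\W_s$ by means of $1=\M/m+\mu/m$ and divide by $\sqrt m$. With $A=m^{-1/2}\pa_{c_z}f$, the result is
\[
\D'W=iA\,\lambda q\phi-\frac{\D'm}{2m}W+\frac{\Xi_1}\ep+\Xi_2,\qquad
\|\Xi_1\|_2+\|\jp c^{-1/2}\Xi_2\|_2\le C\cS .
\]

Let $b(\zeta)=\int_{-\infty}^\zeta\jp{\zeta'}^{-4}d\zeta'$, and let $\mathbf b$ be the multiplier $b(\zeta-\Lambda)$. The operators $\mathbf b$ and $[\mathbf b,c_z]$ are bounded on $L^2$. By interpolation, $\mathbf b$ is bounded on $L^2(\jp c\,dc)$, uniformly in $\Lambda$. Apart from $\pa_t+\ep^{-1}c_z\pa_z$, the operator $\D'$ is skew-adjoint and its coefficients do not depend on $c_z$, so it commutes with $\mathbf b$. Since $c_z\pa_z$ becomes $-k\pa_\zeta$ in Fourier variables,
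\[
\frac d{dt}(\mathbf bW,W)+\Y^2=2\re(\D'W,\mathbf bW).
\]

The quotient $\D'm/m$ satisfies \eqref{Dm}. By \eqref{w}, we have $La\|\jp c^{1/2}W\|_2^2\le[h]^2+C\ell^2\|W\|_2^2$. The last three terms of $\D'W$ therefore contribute at most
\[
\frac C\ep\cS\|W\|_2+\frac{C\ell}\ep\|W\|_2^2+C\cS^2\le\frac18\Y^2+C_\Lambda\cS^2,
\]
where we used \eqref{Wsmall}.

In the first term we move $\lambda$ onto $\mathbf bW$. By \eqref{comm} and \eqref{Wsmall}, the error is at most $C\|W\|_2\|q\phi\|\le C_\Lambda\cS\Y$. Next,
\[
b(\zeta-\Lambda)\jp{\zeta-\Lambda}^2\le C\Lambda^{-1}\jp\zeta^3,
\]
as one checks separately for $\zeta\le\Lambda/2$ and $\zeta\ge\Lambda/2$. By \eqref{w} and \eqref{H}, $\sup_x\|\jp{\pa_{c_z}}^3A\|_{L^2_c}\le C$. Hence
\[
|(A\,q\phi,\mathbf b\lambda W)|\le C\Lambda^{-1}\|q\phi\|\,\Y .
\]
We integrate in time and use $|(\mathbf bW,W)|\le C\|f\|_s^2$.
\end{proof}

\subsection{The estimate of the potential}

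\begin{lemma}\label{step2}
If $\Lambda$ is large and $\Lambda(\ep+\theta_0)$ is small, then $\|q\phi\|_{L^2_{t,x}}\le C\|\Y\|_{L^2_t}+C_\Lambda\N$, where $C$ does not depend on $\Lambda$.
\end{lemma}

\begin{proof}
\emph{An equation for the density.} For $0\le\zeta\le\Lambda$, let $H(t,\zeta)=\int e^{-i\zeta c_z}Sh\,dc$, so that $H(t,0)=n_h$. In \eqref{h} we write
\[
\pa_z\phi\,\pa_{c_z}f=\pa_z\big(\phi\,n(X)\pa_{c_z}\M+\phi\,\pa_{c_z}g\big)+O_s .
\]
We apply $S$, use \eqref{SD}, and integrate against $e^{-i\zeta c_z}$. The terms containing $\G$ and $\dv_{c_\perp}$ vanish, and $\pa_{c_z}$ gives a factor $i\zeta$. In the Maxwellian term we may replace $S\phi$ by $\phi$, since $\|\pa_z(S-1)\phi\|\le C\ep|c|\|h\|$. We obtain
\begin{equation}\label{Heq}
\pa_tH-\frac k\ep\pa_\zeta H=-\frac k\ep\zeta e^{-\zeta^2/2}(n\phi)+\frac k\ep H_1+\frac1\ep H_2,
\end{equation}
where $H_1=i\int e^{-i\zeta c_z}S(\phi\,\pa_{c_z}g)\,dc$. The remainder $H_2$ contains at most one perpendicular derivative of functions of size $C_\Lambda\cS$. By Assumption \ref{A2}, \eqref{theta} and \eqref{comm},
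\[
\|K^{1/2}H_2\|\le C_\Lambda\cS,\qquad\|qH_1\|\le C\theta(\|q\phi\|+\|h\|).
\]

Extend $H$, $H_1$, $H_2$, $\phi$ and $\rho_h$ by zero outside $[0,t_*]$. This adds Dirac masses at $t=0$ and $t=t_*$ to \eqref{Heq}. Take the Fourier transform in $t$, with dual variable $\omega$, and put $y=\ep\omega/\max(k,1/\ep)$. For $k\ge1/\ep$, we multiply \eqref{Heq} by $(\ep/k)e^{-iy\zeta}$ and integrate over $0\le\zeta\le\Lambda$. This gives
\begin{equation}\label{disp}
q\rho_h+G(y)\,q(n\phi)=\mathcal R,\qquad G(y)=\int_0^\infty\zeta e^{-\zeta^2/2}e^{-iy\zeta}\,d\zeta,
\end{equation}
where we claim that, in $L^2(\RR\times\TT^3)$,
\begin{equation}\label{R}
\|K^{1/2}\mathcal R\|\le C\|\Y\|_{L^2_t}+C_\Lambda\N+C\big(e^{-\Lambda^2/2}+\Lambda(\ep+\theta_0)\big)\|q\phi\| .
\end{equation}
There are five kinds of terms in $\mathcal R$.
\begin{enumerate}
\item The boundary term is $qH(t,\Lambda)=\int e^{-i\Lambda c_z}\sqrt m\,S\lambda W\,dc$. The translation $S$ is unitary and commutes with multipliers in $\zeta$, and the weight in $\Y$ is centered at $\Lambda$. So this term is at most $C\Y$, with $C$ independent of $\Lambda$.
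\item The terms $H_1$ and $H_2$ are estimated by the bounds above and by $q\le k$.
\item The Dirac mass at $t=0$ gives $q(\ep/k)\int_0^\Lambda e^{-iy\zeta}H(0,\zeta)\,d\zeta$. By Plancherel's theorem and $q^2\ep/k=p^2$, its norm is at most $C_\Lambda\|h(0)\|$. The mass at $t_*$ is treated in the same way.
\item The part $\zeta>\Lambda$ of $G$ has modulus at most $e^{-\Lambda^2/2}$, and $\|q(n\phi)\|\le C(\|q\phi\|+\|h\|)$.
\item The symbol of $K^{1/2}q(S-1)$ is at most
\[
C\,\frac{(|k|/\ep)^{1/2}(\delta|k_\perp||c|)^{1/2}}{(1+|k_\perp|^2+\eta^2k^2)^{1/2}}\le C|c|^{1/2}.
\]
Hence $\|K^{1/2}q(n_h-\rho_h)\|\le C\|h\|$.
\end{enumerate}
This proves \eqref{R}.

\emph{Inversion of \eqref{disp}.} We have $G(0)=1$, $G(\pm\infty)=0$, $|G'(y)|\le C/\jp y$ and
\[
\operatorname{Im}G(y)=-\sqrt{\pi/2}\;ye^{-y^2/2}.
\]
Let $\kappa_1=2R\kappa$. Then $1+\kappa_1G$ takes its values in a compact subset of $\mathbb C\setminus(-\infty,0]$; this is the Penrose condition for the Maxwellian. Its principal square root $\Theta$ satisfies
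\[
\gamma\le\re\Theta\le|\Theta|\le C,\qquad
\re(\overline\Theta G)=\frac{(|\Theta|^2-1)\re\Theta}{\kappa_1}\ge-\frac{\re\Theta}{\kappa_1}.
\]

Extend $\sqrt n$ by constants in time outside $[0,t_*]$, and cut it off outside $[-1,T+1]$. By \eqref{theta}, the extension is bounded in $H^1_tH^5_x$. As functions of $(\omega,k)$, the symbols $\overline\Theta G$ and $(\re\Theta)^{1/2}$ are bounded, with derivatives $O(\ep^2)$ in $\omega$ and $O(\ep)$ in $k$. Their increments are thus at most $C\ep^{1/2}(|\omega-\omega'|^{1/4}+|k-k'|)$. Expanding $\sqrt n$ in Fourier modes, and using $\jp\omega^{-3/4}\in L^2$, we see that their commutators with $\sqrt n$ have norm $O(\ep^{1/2})$.

Put $\psi=q\phi$ and $\psi_1=K^{1/2}q\rho_h$, so that $\psi=K^{1/2}\psi_1$. Take the real part of the scalar product of \eqref{disp} with $\Theta\psi$. The first term gives $\|(\re\Theta)^{1/2}\psi_1\|^2$. By \eqref{comm} and the commutator bounds just obtained, the second term is at least
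\begin{multline*}
-\frac1{\kappa_1}\|(\re\Theta)^{1/2}\sqrt n\,\psi\|^2-C\ep^{1/2}\|\psi\|^2-C\N\|\psi\|\\
\ge-\frac{R\kappa}{\kappa_1}\|(\re\Theta)^{1/2}\psi_1\|^2-C\ep^{1/2}\|\psi\|^2-C\N\|\psi\| .
\end{multline*}
The right-hand side of \eqref{disp} gives at most $C\|K^{1/2}\mathcal R\|\|\psi_1\|$. Since $R\kappa/\kappa_1=1/2$, we obtain
\[
\|\psi\|\le C\|\psi_1\|\le C\|K^{1/2}\mathcal R\|+C\N .
\]
The last term of \eqref{R} can now be absorbed.
\end{proof}

\begin{proof}[Proof of Proposition \ref{smooth}]
We first fix $\Lambda$ large, and then take $\ep+\theta_0$ small. Lemmas \ref{step1} and \ref{step2} give $\|\Y\|_{L^2_t}\le C\N$. Since $\ep^{-1}|k|\xi(\ep k)^2\widehat K\le Cq^2$, we have
\[
|\cL_\alpha(\phi^{\rm hi})|\le C\|q\rho_h\|\,\Big\|q\int h\Gamma\,dc\Big\| .
\]
By \eqref{w} and \eqref{theta}, the function $\sqrt m\,\Gamma$ is $O(\theta)$ in $W^{3,\infty}_xL^2_c$, and $\jp{\pa_{c_z}}^2(\sqrt m\,\Gamma)$ is $O(\theta)$ in $L^\infty_xL^2_c$. Hence \eqref{comm}, \eqref{mom} and \eqref{Wsmall} give $|\cL_\alpha(\phi^{\rm hi})|\le C\theta\,\Y(\Y+\|h\|)$. It remains to integrate in time.
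\end{proof}

\section{Proof of the main theorems}

\subsection{Proof of Theorem \ref{main}}

\emph{Step 1: the uniform bound.} Assume \eqref{H}, and let
\[
\mathcal E=\Big(\int f\,dx\,dc\Big)^2+\sum_{|\alpha|=s}\mathcal E_\alpha+|g|_s^2 .
\]
The mass is conserved. By Poincar\'e's inequality, the first two terms control $\|n\|_{H^s}^2$, so $\mathcal E$ is comparable to $\|f\|_s^2$. Similarly,
\[
[f]_s^2\le C\Big(\sum_{|\alpha|=s}[\pa^\alpha f]^2+\sum_{Z:\ j<s}[Zg]^2+\|f\|_s^2\Big).
\]
We add \eqref{gtop} and the inequalities \eqref{Etop}. The terms $CL^{-1}[f]_s^2$ are absorbed for small $\ep$. Using \eqref{easy}, and Proposition \ref{smooth} in case (a), we obtain for $t\le t_*$
\[
\N(t)^2\le C+C\int_0^t\frac{\theta^2}{\ep^2}\N(t')^2\,dt'+C(\ep+\theta_0)\N(t)^2 .
\]
The last term is absent in case (b), and it is absorbed in case (a) if $\theta_*$ and $\ep_*$ are small. Gronwall's lemma and \eqref{theta} give
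\begin{equation}\label{unif}
\sup_{[0,t_*]}\|f\|_s\le C .
\end{equation}

\emph{Step 2: the parallel current.} Write $\{\varphi\}=\int\varphi\,Sf\,dc$, and take $\varphi=\chi+\eta^2\chi_1$. By \eqref{chi},
\[
Q^*\varphi+\eta^{-2}\G\varphi=-c_z+\eta^2Q^*\chi_1 .
\]
We apply $S$ to \eqref{D}, multiply by $\ep\varphi$ and integrate in $c$. We have $SQ_uf=QSf+O(\delta)$, so \eqref{SD} gives, with remainders in $H^1_x$,
\[
\ep\pa_t\{\varphi\}+\pa_z\{c_z\varphi\}-\int\pa_{c_z}\varphi\,S(E_zf)\,dc
=-\frac{\{c_z\}}\ep+\frac{\eta^2}\ep\{Q^*\chi_1\}+O(\ep+\eta).
\]
Now insert $Sf=n\M+Sg$ and use \eqref{theta}. Since $\int\M Q^*\chi_1\,dc=0$ and $\int\M\pa_{c_z}\chi\,dc=\int c_z\chi\M\,dc=D_z$, we find
\begin{equation}\label{flux}
\frac{\{c_z\}}\ep=-D_z(\pa_zn-E_zn)-\ep\pa_t\{\varphi\}+O\Big((\ep+\eta)\frac\theta\ep\Big).
\end{equation}
In \eqref{n}, the right-hand side is $O(\eta\theta/\ep)$ by \eqref{S1} and \eqref{Qf}, and $\int S(Uf)\,dc=nu+O(\theta)$. Set $\tilde n=n-\ep\pa_z\{\varphi\}$. Then $\tilde n-n$ and $\rho_f-n$ are $O(\ep)$ in $H^4$, and $(K_\eta-K_0)\rho_f=O(\eta)$ in $H^4$. With $\tilde V=V_e+K_0\tilde n$ and $\tilde u=-\I\na_\perp\tilde V$, we obtain
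\begin{equation}\label{approx}
\pa_t\tilde n+\tilde u\cdot\na_\perp\tilde n=D_z\pa_z(\pa_z\tilde n+\tilde n\,\pa_z\tilde V)+e,\qquad
\int_0^{t_*}\|e\|\,dt\le C(\ep+\eta).
\end{equation}

\emph{Step 3: stability of the limit equation.} Let $d=\tilde n-\rho^0$ and $w=d/\rho^0+K_0d$. Subtracting \eqref{L} from \eqref{approx} gives
\[
\pa_td+\tilde u\cdot\na_\perp d-\I\na_\perp K_0d\cdot\na_\perp\rho^0
=D_z\pa_z\big(\rho^0\pa_zw+d\,\pa_z(\log\rho^0+\tilde V)\big)+e .
\]
We multiply by $w$ and integrate. The transport terms are $O(\|d\|^2)$, because $\dv_\perp\tilde u=0$ and $\na_\perp K_0$ is bounded. Hence
\[
\frac12\frac d{dt}\int\Big(\frac{d^2}{\rho^0}+d\,K_0d\Big)+D_z\int\rho^0|\pa_zw|^2\le C\|d\|\big(\|\pa_zw\|+\|d\|+\|e\|\big).
\]
By Gronwall's lemma,
\begin{equation}\label{nrate}
\sup_{[0,t_*]}\|n-\rho^0\|\le C(\ep+\eta).
\end{equation}

\emph{Step 4: continuation.} Interpolation between \eqref{unif} and \eqref{nrate} gives $\|n-\rho^0\|_{H^{s-2}}\le C(\ep+\eta)^{2/s}$. By \eqref{glow} with $r=s-1$, \eqref{data} and \eqref{unif}, we have $\|g\|_{s-2}\le C_B'+C\ep$, where $C'_B$ does not depend on $R$. Choose $R$ large in terms of $B$, $\inf\rho^0$ and $\sup_t\|\rho^0\|_{H^s}$. For $\ep_*$ small, \eqref{H} then holds strictly at $t=0$, and wherever it holds on $[0,t_*]$ it holds there with $R/2$ in place of $R$. By continuity and the continuation criterion, the solution exists on $[0,T]$ and satisfies \eqref{H} there.

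We return to the variable $v$, using $m\le Ce^{-\jp c}$. The bound in $H^s_1$ follows from \eqref{unif}. Estimates \eqref{rate1} and \eqref{rate2} follow from \eqref{nrate}, \eqref{theta} and $f=n(X)\M+g$. Finally, $\int v_zf\,dv=\{c_z\}+O(\delta\theta)$, so \eqref{flux} gives the convergence of the current. \qed

\subsection{Proof of Proposition \ref{limit} and Corollary \ref{linear}}

Let $\rho_{\rm in}\in H^s$ be positive. Take $f_0=\rho_{\rm in}\M$, $\eta=\ep$ and $T=1$. Steps 1 and 2 above do not involve $\rho^0$, and \eqref{theta} gives $\|n(t)-\rho_{\rm in}\|\le C(t+\ep)$. We use this in place of \eqref{nrate} in Step 4. Then \eqref{H} holds on an interval $[0,T_0]$, where $T_0$ is controlled by $\|\rho_{\rm in}\|_{H^s}$ and $\inf\rho_{\rm in}$. By Ascoli's theorem and \eqref{approx}, a subsequence of $n$ converges to a positive solution of \eqref{L} in $L^\infty(0,T_0;H^s)$. Step 3, with $e=0$, gives uniqueness.

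For $K_\eta=0$ and for (P1), the drift is a given smooth field. In the second case $\pa_z^2K_0\rho=\rho_{\rm av}-\overline\rho\le\rho_{\rm av}$. In both cases the maximum principle bounds $\rho$ from above, and then from below, on bounded time intervals. The $H^s$ energy estimate reads
\[
\frac d{dt}\|\rho\|_{H^s}^2\le C(1+\|\rho\|_\infty^2)(1+\|\rho\|_{H^s}^2),
\]
so the solution is global.

Now let $K_\eta=0$. Every element of $\mathcal H^s$ is the difference of two elements with positive densities. By linearity, Theorem \ref{main} gives the corollary for $f_0\in\mathcal H^s$. Multiplying \eqref{B} by $fe^{V_e}/\M$, as in \cite{BE}, shows that the solution operator is bounded on $L^2(dx\,dv/\M)$ uniformly in $\ep$ and $\eta$. The solution operator of \eqref{L} is bounded on $L^2$. The result follows by density. \qed

\subsection{Proof of Theorem \ref{unstable}}

The mechanism is the two-stream instability, which is used in \cite{HH} for the quasineutral limit. Let $f_*(v)$ be the half sum of two normalized Maxwellians of the same small temperature, centered at $\pm e_z/4$. Let $F_*(v_z)$ be its marginal, and set
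\[
I(y)=\int\frac{v_zF_*'(v_z)}{y^2+v_z^2}\,dv_z .
\]
As the temperature tends to zero, $I(1/8)$ tends to $192/25>2$. We fix a temperature less than $1$ for which $I(1/8)>2$. Since $I(\infty)=0$, there is $y_*>0$ with $I(y_*)=2$. Put
\[
w_*=\frac{i\,\pa_{v_z}f_*}{y_*+iv_z},\qquad k_*=(1,0,1/\eta),\qquad f_0=f_*+\eta^s\re(w_*e^{ik_*\cdot x}).
\]
Then $\int w_*\,dv=2$, $|w_*|\le Cf_*$ and $\widehat K_\eta(k_*)=1/2$. For small $\eta$, these data have the stated properties.

Suppose that $\|\rho_f\|_{H^s}\le C_0$ on $[0,\min(T^*,\ep^2))$ along a subsequence. Then $T^*>\ep^2$. We use the time $\tau=t/\delta$, which ranges over $[0,\ep/\eta]$. Let $f_1$ be the spatially homogeneous solution with datum $f_*$. It solves $\pa_\tau f_1+\delta^{-1}\G f_1=(\eta/\ep)Qf_1$. Rotations about the $z$ axis fix $f_*$, so $f_1\to f_*$ in $H^1_1$, locally uniformly in $\tau$. The function $w=\eta^{-s}(f-f_1)$ satisfies
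\[
\pa_\tau w+v\cdot\na_\eta w-\na_\eta K\rho_f\cdot\na_vw+\delta^{-1}\G w-\na_\eta K\rho_w\cdot\na_vf_1=\frac\eta\ep Qw .
\]
The field $\na_\eta K\rho_f$ is bounded in $L^\infty$, and $\na_\eta K$ is bounded on $L^2$. The energy estimate therefore bounds $w$ in $H^0_1$, locally uniformly in $\tau$. Since $\na_\eta K\rho_f=\eta^s\na_\eta K\rho_w$, the quadratic term is $O(\eta^s)$ in the sense of distributions.

Let $w_\infty(\tau,v)$ be a weak limit of the Fourier coefficient of $w$ at $k_*$. Multiplying the equation by $\delta$ shows that $\G w_\infty=0$, so $\int v_\perp w_\infty\,dv_\perp=0$. Integrating the equation in $v_\perp$ before taking the limit, we find that $\omega_\infty=\int w_\infty\,dv_\perp$ solves
\[
\pa_\tau\omega_\infty+iv_z\omega_\infty=\frac i2F_*'\int\omega_\infty\,dv_z,\qquad
\omega_\infty(0)=\frac{iF_*'}{2(y_*+iv_z)} .
\]
The unique solution is $e^{y_*\tau}\omega_\infty(0)$, and its integral is $e^{y_*\tau}$. On the other hand, $|\widehat{\rho_w}(k_*)|=\eta^{-s}|\widehat{\rho_f}(k_*)|\le CC_0$ for all $\tau\le\ep/\eta$. This is a contradiction for large $\tau$. \qed

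\section{Concluding remarks}

We have justified the combined diffusion and guiding center approximation with a self-consistent field, for all relative sizes of $\ep$ and $\eta$. The strongest statement one could hope for is global convergence for arbitrary data of finite free energy. Our results fall short of it in three respects.

First, we work with smooth solutions on the torus, and with smoother coefficients than \cite{BE}. For (P2) and (P3), the result is limited to the lifespan of the solution of \eqref{L}, and we do not know whether this lifespan is always infinite.

Second, Theorem \ref{unstable} shows that uniform Sobolev bounds need a stability hypothesis when $\eta\ll\ep$. It does not exclude convergence in a weaker norm.

Third, Assumption \ref{A2} excludes the variant of (P3) in which $\overline\rho$ is replaced by a uniform background. The modes with $k_\perp=0$ then have the symbol $(\eta k_z)^{-2}$. They undergo an additional quasineutral limit, with fast plasma oscillations that our estimates do not control.

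\end{document}
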